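\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[round]{natbib}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}
\newtheorem{theo}[prop]{Theorem}
\newtheorem*{theoHelStar}{Theorem 4*}
\newtheorem*{theoMainStar}{Theorem 5*}
\newtheorem*{propCountStar}{Proposition 6*}
\newtheorem*{theoFdrStar}{Theorem 7*}
\theoremstyle{remark}
\newtheorem{assu}[prop]{Assumption}
\newtheorem{exam}[prop]{Example}

\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\hG}{\widehat G}
\newcommand{\cG}{\mathcal G}
\newcommand{\Hnull}{\mathcal H_0}
\newcommand{\Hel}{\mathfrak D}
\newcommand{\bs}{\boldsymbol\sigma}
\newcommand{\FDP}{\mathrm{FDP}}
\newcommand{\FDR}{\mathrm{FDR}}

\title{Empirical partially Bayes p-values\\ and a pointwise Hellinger inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

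\begin{abstract}
When many normal means are tested and each variance is estimated from a few replicates, one may learn a prior for the variances and compute p-values conditionally on the sample variances. Ignatiadis and Sen proved that, if the prior is learned by nonparametric maximum likelihood, these p-values approach their oracle counterparts at rate $(\log n)^{5/2}/\sqrt n$. We give a short, elementary proof of their theorem, for random as well as fixed variances. It rests on a deterministic inequality that compares the p-values of two priors at every data point, and on a derivation of the Hellinger rate by rounding the coefficients of a positive series. The argument improves the rate to $(\log n)^{3/2}/\sqrt n$ and needs no truncation of the p-values. It also gives asymptotic control of the false discovery rate as soon as the number of discoveries grows faster than $(\log n)^4$.
\end{abstract}

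\section{Introduction}
\label{sec:intro}

This paper concerns a method for deciding which of $n$ normal means are zero when the variances are unknown. The units $i=1,\dots,n$ contribute independent pairs
\begin{equation}
\label{eq:model}
(Z_i,S_i^2)\mid\sigma_i^2\ \sim\ \mathcal N(\mu_i,\sigma_i^2)\otimes\frac{\sigma_i^2}{\nu}\chi^2_\nu,
\end{equation}
where $\nu\ge2$ and the means $\mu_i$ are fixed. In the \emph{hierarchical setting} the $\sigma_i^2$ are iid with unknown law $G$. In the \emph{compound setting} they are fixed, and their empirical law $G(\bs)$ plays the part of $G$. An oracle who knew $G$ could test $\mu_i=0$ with the partially Bayes p-value \citep{cox1975}
\begin{equation}
\label{eq:oracle}
P_i^*=\int 2\Phi(-|Z_i|/\sigma)\,dG(\sigma^2\mid S_i^2),
\end{equation}
where $\Phi$ is the standard normal distribution function and $G(\cdot\mid S_i^2)$ is the posterior given $S_i^2$ alone.

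\citet{is2025}, abbreviated below as IS, replace $G$ in~\eqref{eq:oracle} by its nonparametric maximum likelihood estimate (NPMLE). This yields p-values $P_i$ that generalize those of limma \citep{smyth2004}. Their main theorem [IS, Theorem~13] says that, if the variances lie in a known interval $[L,U]\subset(0,\infty)$, then for each $\zeta\in(1/2,1)$ and all $n\ge2$,
\begin{equation}
\label{eq:target}
\max_{1\le i\le n}\E\,\big|P_i\wedge\zeta-P_i^*\wedge\zeta\big|\ \le\ C(\nu,L,U,\zeta)\,\frac{(\log n)^{5/2}}{\sqrt n}.
\end{equation}
In the compound setting the maximum becomes an average [IS, Theorem~13*]. Their guarantees on the false discovery rate (FDR) build on this approximation [IS, Theorems~17 and~17*].

We give a simpler proof of~\eqref{eq:target} in both settings (Theorems~\ref{theo:main} and~5*). The whole proof, including the convergence rate of the NPMLE, occupies Supplements~\ref{sec:conventions}--\ref{sec:proof_main}. No result of IS is assumed, and the only fact we quote is the orthonormality of the Laguerre polynomials.

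\textbf{Comparison with the original proof.} The argument of IS has four parts, which change as follows.
\begin{enumerate}
\item IS obtain a Hellinger rate for the NPMLE through moment matching, Carath\'eodory's theorem, a sup-norm net, and a separate analysis of large observations. We round up the coefficients of one series with nonnegative terms.
\item Their Eddington/Tweedie-type formula for~\eqref{eq:oracle} involves the marginal density with $\nu+1$ degrees of freedom, from which there are no data. Ours involves only the density of the observed sample variances.
\item They pass from $\nu$ to $\nu+1$ degrees of freedom with the Mellin transform and asymptotics of the complex gamma function. We have no such passage to make.
\item They bound the numerator and the denominator of the p-value separately. The denominator calls for a second covering argument and a maximal inequality, because the NPMLE depends on the point $S_i^2$ at which it is evaluated. We use Cauchy--Schwarz with an explicit kernel to get a deterministic bound that holds at all points, so this dependence is harmless.
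\end{enumerate}

\textbf{Comparison with the original guarantees.} The shorter argument also gives more. It saves a factor $\log n$ in~\eqref{eq:target} and removes $\zeta$. Since it compares \emph{square roots} of p-values, it is most accurate for small p-values, and this helps with the FDR. Up to logarithms, the FDR bounds of IS need $n^{1/2}$ discoveries in the hierarchical setting and $n^{3/4}$ in the compound setting. For ours, any number growing faster than $(\log n)^4$ suffices in both. IS also ask whether the rate $n^{-1/4}$ in their compound results is intrinsic. Proposition~6* shows that it is not.

\subsection{Related work}
\label{subsec:related}

The closest work is that of IS. We keep their overall plan, which goes back to \citet{jiang2009}: estimate the marginal density in Hellinger distance, then transfer the bound to the quantity of interest. We also borrow two of their devices, namely normalizing by both marginal densities at once and centering the non-null $Z_i$ in the compound setting.

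Two later papers revisit parts of their analysis. \citet{nandy2026} extend it to variance trends; their treatment of bivariate priors again passes through a marginal density with one extra degree of freedom. \citet{zhang2026} gives a streamlined proof of the Hellinger rate for iid data from general exponential family mixtures, using complex analysis and the entropy of an auxiliary class. That result addresses the first of the four parts above. Our argument for this part is special to gamma mixtures, but it is elementary and covers fixed variances.

For Gaussian location mixtures, \citet{chenwu2026} use polynomial approximation to bound regret by Hellinger distance. Their Lemma~27 is a pointwise bound on the square roots of finite Gaussian mixtures, similar in spirit to our inequality~\eqref{eq:pointwise}. On the testing side, \citet{armstrong2022} and \citet{barber2025} study p-values that are valid only on average over the nulls. \citet{ir2026} obtain finite-sample FDR control with moderated t-statistics by a different procedure, based on group invariance.

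Our tools are classical. The representation of the normal tail is due to \citet{craig1991}, and averaging it over a random scale is a standard technique in communication theory \citep{simon1998}. The expansion of a gamma law into gamma laws of a common scale appears in \citet{robbins1949}. Bounding likelihood ratios through upper brackets is standard \citep{wong1995}, and the use of the average density for fixed parameters follows \citet{zhang2009}. What we contribute is Proposition~\ref{prop:stability} and the way these tools are combined.

\section{Stability of oracle partially Bayes p-values}
\label{sec:oracle}

We begin with two facts about fixed priors on $[L,U]$. Choose the unit of measurement so that $L=1$, and put
\[
r=\nu/2\ge1,\qquad a=L/U,\qquad \theta_i=1/\sigma_i^2\in[a,1],\qquad X_i=\nu S_i^2/2 .
\]
Given $\theta_i$, the variable $X_i$ has the gamma law with shape $r$ and rate $\theta_i$. From now on a prior is regarded as a law for $\theta$, and $\cG$ denotes the set of all laws on $[a,1]$. These changes of variable do not affect p-values, likelihood ratios or Hellinger distances. Under $G\in\cG$, the marginal density of $X_i$ is
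\begin{equation}
\label{eq:marginal}
f_G(x)=x^{r-1}m_G(x),\qquad m_G(x)=\frac1{\Gamma(r)}\int\theta^re^{-\theta x}\,dG(\theta),\qquad x>0,
\end{equation}
and the p-value~\eqref{eq:oracle} equals $P_G(Z_i,X_i)$, where
\begin{equation}
\label{eq:pvalue}
P_G(z,x)=\frac1{\Gamma(r)\,m_G(x)}\int2\Phi\big(-|z|\sqrt\theta\big)\,\theta^re^{-\theta x}\,dG(\theta)\ \in[0,1].
\end{equation}

The first fact is an Eddington/Tweedie-type formula; see Supplement~\ref{sec:proof_tweedie}.

\begin{prop}
\label{prop:tweedie}
Let $W=1/(2\sin^2\omega)$, with $\omega$ uniform on $(0,2\pi)$. For all $G\in\cG$, $z\in\mathbb R$ and $x>0$,
\[
P_G(z,x)=\frac{\E\,m_G(x+z^2W)}{m_G(x)} .
\]
\end{prop}

Hence the p-value is an average of ratios $m_G(y)/m_G(x)$ with $y\ge x$. To compare two priors it is enough to compare the functions $m_G$ pointwise. We do so in terms of the Hellinger distance $\Hel$, defined by
\[
\Hel^2(f_G,f_H)=\frac12\int\big(\sqrt{f_G}-\sqrt{f_H}\big)^2=1-\int\sqrt{f_Gf_H}.
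\]

\begin{prop}[Pointwise Hellinger inequality]
\label{prop:stability}
For all $G,H\in\cG$, $x>0$ and integers $K\ge1$,
\[
\sup_{z\in\mathbb R}\Big|\sqrt{P_G(z,x)}-\sqrt{P_H(z,x)}\Big|\ \le\ 8\sqrt K\,\frac{\Hel(f_G,f_H)}{\sqrt{f_G(x)}}+4e^{-aK}.
\]
\end{prop}

The idea of the proof, given in Supplement~\ref{sec:proof_stability}, is that evaluating a mixture of exponentials at a point is almost the same as integrating it against a function of $L^2$ norm $\sqrt{2K}$. The relative error is at most $e^{-aK}$.

\section{Empirical partially Bayes p-values}
\label{sec:empirical}

This section treats the hierarchical setting. We work under the assumption of IS.\footnote{Our $L,U$ are the outer bounds in [IS, Assumption~8].}

\begin{assu}
\label{assu:main}
We have $\nu\ge2$ and $\sigma_i^2\in[L,U]$ for all $i$, where $0<L\le U<\infty$. The estimate $\hG$, a function of $X_1,\dots,X_n$, maximizes $\prod_if_H(X_i)$ over $H\in\cG$.
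\end{assu}

The data-driven p-values are $P_i=P_{\hG}(Z_i,X_i)$. Throughout, $n\ge2$, and $C$ denotes a positive constant that depends only on $\nu,L,U$ and may change between occurrences.

\subsection{The Hellinger rate of the NPMLE}

Every $f_G$ is a mixture of one fixed sequence of gamma densities, with weights that decay geometrically. Only about $\log n$ weights matter, and each needs to be known to about $\log n$ digits. In Supplement~\ref{sec:proof_hellinger} this count gives the following result, which is [IS, Theorem~9].

\begin{theo}
\label{theo:hellinger}
Under Assumption~\ref{assu:main},
\[
\Prob\Big[\Hel(f_{\hG},f_G)\ge C\,\frac{\log n}{\sqrt n}\Big]\le\exp\big(-2(\log n)^2\big).
\]
\end{theo}

\subsection{Convergence to the oracle p-values}

Inserting Theorem~\ref{theo:hellinger} into Proposition~\ref{prop:stability} and integrating over $x$ gives the main theorem; see Supplement~\ref{sec:proof_main}.

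\begin{theo}
\label{theo:main}
Let $\Delta_i=\sup_z|P_{\hG}(z,X_i)-P_G(z,X_i)|$. Under Assumption~\ref{assu:main},
\[
\max_{1\le i\le n}\E\,\Delta_i\le C\,\frac{(\log n)^{3/2}}{\sqrt n}.
\]
\end{theo}

Since $|P_i\wedge\zeta-P_i^*\wedge\zeta|\le\Delta_i$ for every $\zeta$, this proves~\eqref{eq:target}. It also yields the conditional uniformity in [IS, Proposition~15]. Indeed, if $\mu_i=0$, then given $X_1,\dots,X_n$ the variable $P_i^*$ is uniform and $\Delta_i$ is constant. Hence $|\Prob[P_i\le t\mid X_1,\dots,X_n]-t|\le\Delta_i$ for all $t\in[0,1]$.

\subsection{Consequences for the Benjamini--Hochberg procedure}

Let $\Hnull=\{i:\mu_i=0\}$, $n_0=\#\Hnull$, and $V(t)=\#\{i\in\Hnull:P_i\le t\}$. The bound behind Theorem~\ref{theo:main} lets us dominate $V(t)$ by a sum of independent indicators, which leads to the next result (Supplement~\ref{sec:proof_count}).

\begin{prop}
\label{prop:count}
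Under Assumption~\ref{assu:main}, with probability at least $1-2/n$,
\[
\sqrt{V(t)}\le\sqrt{n_0t}+C(\log n)^2\quad\text{for all }t\in[0,1].
\]
\end{prop}

The procedure of \citet{bh1995} at level $\alpha\in(0,1)$ finds the largest $R\in\{0,\dots,n\}$ such that at least $R$ p-values are at most $\alpha R/n$. It rejects the corresponding hypotheses, of which there are exactly $R$. Thus the false discovery proportion is $\FDP=V(\alpha R/n)/(R\vee1)$, and $\FDR=\E\,\FDP$. Taking $t=\alpha R/n$ above gives the following (Supplement~\ref{sec:proof_fdr}).

\begin{theo}
\label{theo:fdr}
Under Assumption~\ref{assu:main}, for every $\kappa\in(0,1]$,
\[
\E\Big(\FDP-\frac{n_0}n\alpha\Big)_+\le C\,\frac{(\log n)^2}{\sqrt{n\kappa}}+\Prob[R<n\kappa].
\]
\end{theo}

By Jensen's inequality, the same bound holds with $\FDP$ replaced by $\E[\FDP\mid S_1^2,\dots,S_n^2]$ or by $\FDR$. This recovers [IS, Theorem~17], where the first term on the right is of the larger order $(\log n)^{5/2}/(\sqrt n\,\kappa)$.\footnote{For $\kappa>1$ both bounds are trivial. IS do not display $\nu$ among the arguments of the constants in their Theorems~17 and~17*, but these constants inherit a dependence on $\nu$ from their Theorems~13 and~13*.}

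\begin{exam}[Sparse signals]
Suppose that $k\ge1$ of the means satisfy $\mu_i^2\ge2U\log(n/\alpha)$. Note that $P_i\le2\Phi(-|Z_i|/\sqrt U)\le e^{-Z_i^2/(2U)}$. So each of these $k$ units has $P_i\le\alpha/n$, and is rejected, whenever $Z_i-\mu_i$ has the sign of $\mu_i$. Hence $R$ dominates a $\mathrm{Binomial}(k,1/2)$ variable, and $\Prob[R<k/4]\le4/k$ by Chebyshev's inequality. With $\kappa=k/(4n)$ we get $\FDR\le n_0\alpha/n+C(\log n)^2/\sqrt k$.
\end{exam}

\section{Results in the compound setting}
\label{sec:compound}

Now let $\bs=(\sigma_1,\dots,\sigma_n)$ be fixed. In the notation of Section~\ref{sec:oracle}, the oracle prior is $G(\bs)=n^{-1}\sum_i\delta_{\theta_i}\in\cG$. Each result of Section~\ref{sec:empirical} has a starred counterpart, and the Supplement proves the two versions together.

\begin{theoHelStar}
Under Assumption~\ref{assu:main}, the bound of Theorem~\ref{theo:hellinger} holds with $G(\bs)$ in place of $G$.
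\end{theoHelStar}

\begin{theoMainStar}
Let $\Delta_i=\sup_z|P_{\hG}(z,X_i)-P_{G(\bs)}(z,X_i)|$. Under Assumption~\ref{assu:main},
\[
\frac1n\sum_{i=1}^n\E\,\Delta_i\le C\,\frac{(\log n)^{3/2}}{\sqrt n}.
\]
\end{theoMainStar}

These imply [IS, Theorems~9* and~13*]. In the results on type-I error, the only change is that $n_0$ becomes $n$.

\begin{propCountStar}
Under Assumption~\ref{assu:main}, with probability at least $1-2/n$, we have $\sqrt{V(t)}\le\sqrt{nt}+C(\log n)^2$ for all $t\in[0,1]$. Consequently,
\[
\E\sup_{t\in[0,1]}\Big\{\frac{V(t)}n-t\Big\}\le C\,\frac{(\log n)^2}{\sqrt n}.
\]
\end{propCountStar}

\begin{theoFdrStar}
Under Assumption~\ref{assu:main}, for every $\kappa\in(0,1]$,
\[
\FDR-\alpha\le\E(\FDP-\alpha)_+\le C\,\frac{(\log n)^2}{\sqrt{n\kappa}}+\Prob[R<n\kappa].
\]
\end{theoFdrStar}

These sharpen [IS, Proposition~15* and Theorem~17*], whose rates are $(\log n)^{5/4}/n^{1/4}$ and $(\log n)^{5/4}/(n^{1/4}\kappa)$ respectively. In particular, the rates we obtain are the same for fixed and for random variances.

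\section{Discussion}

The proof of the main theorem separates into an analytic step, Proposition~\ref{prop:stability}, and a statistical step, Theorem~\ref{theo:hellinger}. The former applies to any estimator with values in $\cG$, so a Hellinger bound for another estimator transfers directly to its p-values. The latter uses only that $\hG$ has at least the likelihood of the oracle prior. We do not claim that our powers of $\log n$ are optimal. Like IS, we assume that the variances are bounded away from $0$ and $\infty$, and our FDR bounds need a growing number of discoveries.

\newpage
\appendix
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}

\section{Conventions for the proofs}
\label{sec:conventions}

Put $(G_*,n_*)=(G,n_0)$ in the hierarchical setting and $(G_*,n_*)=(G(\bs),n)$ in the compound setting. Write $f_*=f_{G_*}$ and $P_*=P_{G_*}$, so that $P_i^*=P_*(Z_i,X_i)$. In both settings $G_*\in\cG$, the pairs $(Z_i,X_i)$ are independent, and
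\begin{equation}
\label{eq:average}
\frac1n\sum_{i=1}^n\E\,\varphi(X_i)=\int\varphi f_*\qquad\text{for every measurable }\varphi\ge0.
\end{equation}
Since $\theta\in[a,1]$ and $r\ge1$, we also have
\begin{equation}
\label{eq:tail}
0<f_*(x)\le x^{r-1}e^{-ax}/\Gamma(r)\le Ce^{-ax/2}.
\end{equation}

\section{Proofs for Section~\ref{sec:oracle}}

\subsection{Proof of Proposition~\ref{prop:tweedie}}
\label{sec:proof_tweedie}

\begin{proof}
In polar coordinates, a standard normal variable is $\rho\sin\omega$, where $\rho$ is independent of $\omega$ and $\Prob[\rho^2/2\ge t]=e^{-t}$ for $t\ge0$. Conditioning on $\omega$ gives Craig's formula,
\[
2\Phi\big(-|z|\sqrt\theta\big)=\Prob\big[\rho^2\sin^2\omega\ge\theta z^2\big]=\E\,e^{-\theta z^2W}.
\]
Substitute this into~\eqref{eq:pvalue} and exchange the two integrals.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:stability}}
\label{sec:proof_stability}

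\begin{proof}
\textbf{Step 1 (a kernel).} The Laguerre polynomials $\ell_k(t)=\sum_{j=0}^k\binom kj(-t)^j/j!$ are orthonormal in $L^2((0,\infty),e^{-t}dt)$ \citep[Section~5.1]{szego1975}. Integrating term by term, $\int_0^\infty e^{-pt}\ell_k(t)\,dt=p^{-1}(1-p^{-1})^k$ for $p>0$. Put
\[
\Lambda(t)=2e^{-t}\sum_{k=0}^{K-1}\ell_k(2t).
\]
Orthonormality, and a geometric sum with $p=(\theta+1)/2$, give respectively
\[
\int_0^\infty\Lambda(t)^2\,dt=2K,\qquad\int_0^\infty e^{-\theta t}\Lambda(t)\,dt=1-\Big(\frac{\theta-1}{\theta+1}\Big)^K.
\]
For $\theta\in[a,1]$ the last power has modulus at most $(1-a)^K\le e^{-aK}$. Integrating against $\theta^re^{-\theta y}\,dG(\theta)/\Gamma(r)$, we obtain
\begin{equation}
\label{eq:reproduce}
\Big|m_G(y)-\int_0^\infty m_G(y+t)\Lambda(t)\,dt\Big|\le e^{-aK}m_G(y)\qquad\text{for all }y>0,
\end{equation}
and likewise for $H$.

\medskip\noindent
\textbf{Step 2 (the marginals).} Let $g=\sqrt{m_G}$, $h=\sqrt{m_H}$ and $\Hel=\Hel(f_G,f_H)$. The functions $g,h$ are positive and decreasing. As $r\ge1$,
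\[
\int_x^\infty(g-h)^2\le x^{1-r}\int_x^\infty\big(\sqrt{f_G}-\sqrt{f_H}\big)^2\le2x^{1-r}\Hel^2.
\]
Let $y\ge x$. For $t\ge0$ we have $|m_G-m_H|(y+t)\le(g+h)(y)\cdot|g-h|(y+t)$. So~\eqref{eq:reproduce} and Cauchy--Schwarz give
\[
|g^2-h^2|(y)\le(g+h)(y)\,\sqrt{2K}\,\sqrt{2x^{1-r}\Hel^2}+e^{-aK}(g+h)^2(y).
\]
Dividing by $(g+h)(y)$, we find that
\begin{equation}
\label{eq:pointwise}
\sup_{y\ge x}|g(y)-h(y)|\le M:=2\sqrt K\,\Hel\,x^{(1-r)/2}+e^{-aK}(g+h)(x).
\end{equation}

\medskip\noindent
\textbf{Step 3 (the p-values).} Let $A=\sqrt{P_G(z,x)}$ and $B=\sqrt{P_H(z,x)}$, both in $[0,1]$, and let $Y=x+z^2W\ge x$. By Proposition~\ref{prop:tweedie}, $Ag(x)$ and $Bh(x)$ are the $L^2$ norms of the random variables $g(Y)$ and $h(Y)$. The triangle inequality and~\eqref{eq:pointwise} give $|Ag(x)-Bh(x)|\le M$. Therefore, with $g$ and $h$ evaluated at $x$,
\[
|A-B|\,(g+h)=\big|2(Ag-Bh)-(A+B)(g-h)\big|\le4M.
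\]
Divide by $(g+h)(x)$ and use $x^{(r-1)/2}(g+h)(x)\ge\sqrt{f_G(x)}$.
\end{proof}

\section{Proofs for Sections~\ref{sec:empirical} and~\ref{sec:compound}}

\subsection{Proof of Theorems~\ref{theo:hellinger} and~4*}
\label{sec:proof_hellinger}

\begin{proof}
\textbf{Step 1 (rounding).} Let $\gamma_k(x)=x^{r+k-1}e^{-x}/\Gamma(r+k)$, a probability density on $(0,\infty)$. Substituting $e^{-\theta x}=e^{-x}\sum_k(1-\theta)^kx^k/k!$ into~\eqref{eq:marginal} gives, for $H\in\cG$,
\[
f_H=\sum_{k\ge0}w_k(H)\,\gamma_k,\qquad w_k(H)=\frac{\Gamma(r+k)}{\Gamma(r)\,k!}\int\theta^r(1-\theta)^k\,dH(\theta).
\]
The weights are nonnegative, and they sum to one because $\int f_H=1$. The prefactor grows polynomially in $k$ and the integral is at most $e^{-ak}$, so $w_k(H)\le b_k:=Ce^{-ak/2}$. Fix an integer $1\le J\le C\log n$ with $\sum_{k\ge J}b_k\le n^{-2}$.

For $k<J$, round $w_k(H)$ up to a multiple of $1/(Jn^2)$. For $k\ge J$, replace it by $b_k$. The resulting series $u_H$ satisfies
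\[
u_H\ge f_H,\qquad\int(u_H-f_H)\le2n^{-2}.
\]
As $H$ ranges over $\cG$, at most $(Jn^2+1)^J\le e^{C(\log n)^2}$ distinct functions $u_H$ arise.

\medskip\noindent
\textbf{Step 2 (a union bound).} For $\varepsilon>0$, let $\mathcal U=\{u_H:H\in\cG,\ \Hel(f_H,f_*)\ge\varepsilon\}$. If $u=u_H$ for such an $H$, then $\sqrt u\le\sqrt{f_H}+\sqrt{u-f_H}$ and Cauchy--Schwarz give
\[
\int\sqrt{uf_*}\le\int\sqrt{f_Hf_*}+\Big(\int(u-f_H)\Big)^{1/2}\le1-\varepsilon^2+\frac2n.
\]
By Markov's inequality and independence, followed by the AM--GM inequality and~\eqref{eq:average},
\[
\Prob\bigg[\prod_{i=1}^n\frac{u(X_i)}{f_*(X_i)}\ge1\bigg]\le\prod_{i=1}^n\E\sqrt{\frac{u(X_i)}{f_*(X_i)}}\le\Big(\int\sqrt{uf_*}\Big)^n\le e^{2-n\varepsilon^2}.
\]
By the definition of $\hG$, we always have $\prod_iu_{\hG}(X_i)\ge\prod_if_{\hG}(X_i)\ge\prod_if_*(X_i)$. If $\Hel(f_{\hG},f_*)\ge\varepsilon$, then $u_{\hG}\in\mathcal U$. Hence
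\[
\Prob\big[\Hel(f_{\hG},f_*)\ge\varepsilon\big]\le\exp\big(C(\log n)^2+2-n\varepsilon^2\big).
\]
Take $\varepsilon$ to be a sufficiently large constant multiple of $\log n/\sqrt n$.
\end{proof}

\subsection{Proof of Theorems~\ref{theo:main} and~5*}
\label{sec:proof_main}

\begin{proof}
By Theorem~\ref{theo:hellinger} or~4*, the event $\mathcal A=\{\Hel(f_{\hG},f_*)<C\log n/\sqrt n\}$ satisfies $\Prob[\mathcal A^c]\le e^{-2(\log n)^2}\le1/n$. Apply Proposition~\ref{prop:stability} to the pair $(G_*,\hG)$ with $K=\lceil a^{-1}\log n\rceil$. Its last term is at most $4/n\le C/(n\sqrt{f_*(x)})$, by~\eqref{eq:tail}. Thus on $\mathcal A$, simultaneously for all $z$ and $x$,
\begin{equation}
\label{eq:envelope}
\Big|\sqrt{P_{\hG}(z,x)}-\sqrt{P_*(z,x)}\Big|\le\beta(x):=\min\Big\{1,\frac{\varepsilon_n}{\sqrt{f_*(x)}}\Big\},\qquad\varepsilon_n=C\,\frac{(\log n)^{3/2}}{\sqrt n}.
\end{equation}
The function $\beta$ is not random. Since
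\begin{equation}
\label{eq:roots}
|p-q|\le2\,|\sqrt p-\sqrt q\,|\qquad\text{for }p,q\in[0,1],
\end{equation}
we have $\Delta_i\le2\beta(X_i)+\mathbf 1(\mathcal A^c)$. By~\eqref{eq:average} and~\eqref{eq:tail},
\[
\frac1n\sum_{i=1}^n\E\,\Delta_i\le2\varepsilon_n\int\sqrt{f_*}+\frac1n\le C\,\frac{(\log n)^{3/2}}{\sqrt n}.
\]
In the hierarchical setting each $X_i$ has density $f_*$, so the same bound holds for each $\E\,\Delta_i$.
\end{proof}

This completes the proof of the main theorem. The remaining two proofs concern its consequences for testing.

\subsection{Proof of Propositions~\ref{prop:count} and~6*}
\label{sec:proof_count}

\begin{proof}
For $k=1,\dots,n$, define
\[
N_k=\#\Big\{i\in\Hnull:\ \sqrt{P_i^*}\le\sqrt{k/n}+\beta(X_i)\Big\}.
\]
This is a sum of independent indicators. By~\eqref{eq:envelope}, $V(k/n)\le N_k$ on $\mathcal A$.

\medskip\noindent
\textbf{Step 1 (the mean).} Let $(Z,X)$ be a single draw from the model with $\mu=0$ and $\theta\sim G_*$. In the hierarchical setting, every null pair $(Z_i,X_i)$ has the law of $(Z,X)$. In the compound setting, that law is the average of the laws of $(Z_i-\mu_i,X_i)$ over all $i\le n$. In either case, the laws of the null pairs add up to at most $n_*$ times the law of $(Z,X)$. Given $X$, the variable $P_*(Z,X)$ is uniform, being the continuous conditional survival function of $|Z|$ evaluated at $|Z|$. Therefore
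\[
\E N_k\le n_*\int\big(\sqrt{k/n}+\beta\big)^2f_*.
\]
Splitting the next integral at $x=2a^{-1}\log n$ and using~\eqref{eq:tail},
\[
\int\beta^2f_*=\int\min\{f_*,\varepsilon_n^2\}\le\frac{2\varepsilon_n^2\log n}a+\frac Cn\le C\,\frac{(\log n)^4}n.
\]
The triangle inequality in $L^2(f_*)$ now gives $\sqrt{\E N_k}\le\sqrt{n_*k/n}+C(\log n)^2$.

\medskip\noindent
\textbf{Step 2 (concentration).} Let $N$ be a sum of independent indicators with $\E N\le\lambda$, and let $v\ge\lambda>0$. Chernoff's bound with $e^s=\sqrt{v/\lambda}$, together with $s\ge1-e^{-s}$, yields
\[
\Prob[N\ge v]\le\exp\big(\lambda(e^s-1)-sv\big)\le\exp\big(-(\sqrt v-\sqrt\lambda)^2\big).
\]
Apply this to each $N_k$, with $\sqrt\lambda$ the bound from Step~1 and $\sqrt v=\sqrt\lambda+\sqrt{2\log n}$. A union bound over $k$ and $\mathcal A^c$ shows that, with probability at least $1-2/n$,
\[
\sqrt{V(k/n)}\le\sqrt{n_*k/n}+C(\log n)^2\qquad\text{for }k=1,\dots,n.
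\]
For general $t\in[0,1]$, take $k=\lceil nt\rceil\vee1$. Then $V(t)\le V(k/n)$ and $\sqrt{n_*k/n}\le\sqrt{n_*t}+1$, which proves the high-probability claims. The bound in expectation in Proposition~6* follows from~\eqref{eq:roots} and $V(t)/n\le1$.
\end{proof}

\subsection{Proof of Theorems~\ref{theo:fdr} and~7*}
\label{sec:proof_fdr}

\begin{proof}
Suppose that the event of Proposition~\ref{prop:count} or~6* occurs and that $R\ge n\kappa$. Taking $t=\alpha R/n$ and dividing by $\sqrt R$ gives
\[
\sqrt{\FDP}\le\sqrt{n_*\alpha/n}+C\,\frac{(\log n)^2}{\sqrt{n\kappa}}.
\]
In all other cases we use $\FDP\le1$. By~\eqref{eq:roots},
\[
\E\Big(\FDP-\frac{n_*}n\alpha\Big)_+\le2C\,\frac{(\log n)^2}{\sqrt{n\kappa}}+\frac2n+\Prob[R<n\kappa].
\]
Since $\kappa\le1$, the term $2/n$ can be absorbed into the first term.
\end{proof}

\end{document}
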